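\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{thm}

\newcommand{\bG}{\mathbb G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\GMod}{(G\text{-}Mod)}

\begin{document}

\title[Essential extensions and rational injectivity]
{Exponential degree, essential extensions, and rational injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20G05, 20G10, 16T15}

\keywords{filtrations, exponential degree, essential extensions, rational injectivity}

\begin{abstract}
Friedlander proved that a rational module for a linear algebraic group of exponential type is
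injective exactly when each term of its filtration by exponential degree is injective among
modules of at most that degree. We give a self-contained proof which examines a single degree
at a time: an injective term of the filtration cannot grow in an essential extension. No
compatible system of maps is constructed, and the argument applies to families of sub-coalgebras
which are not nested. We also derive the formal properties of the filtration, two of which
require correction.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a linear algebraic group of exponential type. The degrees of the polynomials by which
its exponential 1-parameter subgroups act define a filtration
$M_{[0]} \subset M_{[1]} \subset \cdots$ of each rational $G$-module $M$. The main result of
\cite{F18} about this filtration is that it detects injectivity: $L$ is rationally injective if
and only if $L_{[d]}$ is injective among modules of exponential degree $\leq d$ for every $d$,
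or just for infinitely many $d$ \cite[4.2]{F18}. Our purpose is to give a simpler proof of
this criterion.

The proof in \cite{F18} first develops the filtration by means of coalgebras and adjoint functors.
It then extends a map $M' \to L$ along an inclusion $M' \subset M$ by recursion on the degree.
At each stage the previous extension is glued to a further piece of the given map and extended
again, and the desired map is the colimit of these compatible choices. The same recursion proves
the more general versions in \cite[\S 1]{F23} and \cite[\S 1]{F24}.

We replace this construction by one observation. If $L \subset M$ is an essential extension,
then a complement to $L_{[d]}$ in $M_{[d]}$ meets $L$ trivially and is therefore zero. So the
hypothesis in degree $d$ gives the inclusion $M_{[d]} \subset L$, and inclusions obtained in
different degrees need not be reconciled with one another. The recursion, the gluing, and the
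colimit of maps all disappear. By defining the filtration directly in terms of orbits, we
dispense with the coalgebra preliminaries as well.

The tools are classical. The characterization of injectivity by essential extensions is due to
Eckmann and Schopf \cite{ES}; we include its short proof. The observation above is an analogue
of the standard fact that the injective hull of an $R/J$-module is the annihilator of $J$ in its
injective hull over $R$. The closest precedent in the present setting is Friedlander's separate
treatment of unipotent groups $U$ \cite[2.13]{F18}, which uses socles to compare $L$ with
$H^0(U,L) \otimes k[U]$. Our argument can be viewed as that one, freed from unipotence, socles,
and the structure of injective modules. Comparison of a module with its injective hull is also
used by Hardesty, Nakano, and Sobaje \cite[\S 3]{HNS}.

The paper is arranged as follows. Section \ref{sec:one} defines the filtration and checks the
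three properties we need. The criterion is Theorem \ref{crit}; its proof uses only
Proposition \ref{basic} and Lemma \ref{ES}. Section \ref{sec:three} is supplementary. There we
extend the criterion to other families of subspaces of $k[G]$ and go through the remaining
properties listed in \cite[Theorem 3.15]{F18}. Two items of that list are not correct as stated;
we give counterexamples and prove amended forms.

In what follows, $k$ is an algebraically closed field of characteristic $p>0$, $G$ is a smooth
linear algebraic group over $k$, and points are $k$-points. We use two general facts
\cite[I.2]{J}: a subspace of a rational $G$-module which is stable under the points of $G$ is a
submodule, and a rational $G$-module is the union of its finite dimensional submodules.

\section{The filtration by exponential degree}
\label{sec:one}

Let $\cN_p(\fg)$ be the variety of those $B \in \fg = Lie(G)$ with $B^{[p]}=0$. A structure of
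exponential type on $G$ \cite[1.6]{F15} is a morphism
$$\cE: \cN_p(\fg) \times \bG_a \ \to \ G, \quad (B,t) \mapsto \cE_B(t),$$
such that each $\cE_B$ is a 1-parameter subgroup, subject to further axioms. We fix such a
structure. The proof of the criterion uses only that $\cE$ is a morphism. For a vector $m$ in a
rational $G$-module $M$, the function $t \mapsto \cE_B(t)m$ is a polynomial with coefficients
in $M$.

\begin{defn}
\label{filt}
For $d \geq 0$, set
$$M_{[d]} \ \equiv \ \{ m \in M: \ \deg_t \, \cE_B(t)gm \leq d \ \text{ for all }
B \in \cN_p(\fg), \ g \in G \}.$$
The modules with $M = M_{[d]}$ are said to have {\it exponential degree $\leq d$}. They form a
full subcategory $\GMod_{[d]}$ of the category of rational $G$-modules.
\end{defn}

The next proposition contains everything about the filtration that the criterion requires.

\begin{prop}
\label{basic}
Let $M$ be a rational $G$-module.
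\begin{enumerate}
\item $M_{[d]}$ is a submodule of $M$, and $L_{[d]} = L \cap M_{[d]}$ for every submodule
$L \subset M$.
\item Every map $f: M \to N$ of rational $G$-modules sends $M_{[d]}$ into $N_{[d]}$.
\item $M$ is the increasing union of the $M_{[d]}$, and equals one of them if $\dim M < \infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The condition defining $M_{[d]}$ is linear in $m$ and depends only on the orbit $Gm$; this
gives (1). The linear map $f$ takes $\cE_B(t)gm$ to $\cE_B(t)gf(m)$ and cannot raise degrees;
this gives (2). If $M$ is finite dimensional, then $\cE$ followed by $G \to GL(M)$ is a matrix
with entries in $k[\cN_p(\fg)][t]$, and $M = M_{[d]}$ once $d$ bounds the degrees in $t$ of these
entries. Applying this to the finite dimensional submodules of an arbitrary $M$ gives (3).
\end{proof}

In particular, $M_{[d]}$ lies in $\GMod_{[d]}$. This category is closed under submodules,
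quotients, and direct sums, so it is abelian and its monomorphisms are the one-to-one maps.

\begin{remark}
\label{compare}
We check that these are the objects considered in \cite{F18}. Let $X_d \subset k[G]$ consist of
those $f$ with $\deg_t f(\cE_B(t)) \leq d$ for all $B$; this is the space written $(k[G])_{[d]}$
in \cite[3.4]{F18}. If $\Delta_M(m) = \sum m_i \otimes f_i$ with the $m_i$ linearly independent,
then
\begin{equation}
\label{coeff}
xm \ = \ \sum_i f_i(x)\, m_i, \qquad x \in G.
\end{equation}
Hence the subspace $\Delta_M^{-1}(M \otimes X_d)$ of \cite[3.10]{F18} is given by the condition
of Definition \ref{filt} with $g=1$, and our $M_{[d]}$ is the largest submodule it contains.
Either of the two is all of $M$ exactly when the other is. So $\GMod_{[d]}$ is the category
written $((k[G])_{[d]}\text{-}coMod)$ in \cite{F18}.

The axioms of \cite[1.6]{F15} require $\cE$ to be equivariant for conjugation. Then
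$\cE_B(t)gm = g\,\cE_{Ad(g^{-1})B}(t)m$, so the case $g=1$ implies the others and the two
filtrations coincide. If equivariance is not assumed (it is not repeated in \cite[3.1]{F18}),
passing to the largest submodule is the convention adopted in \cite{F23} and \cite{F24}.
\end{remark}

\section{Essential extensions and rational injectivity}
\label{sec:two}

An inclusion $L \subset M$ of rational $G$-modules is an {\it essential extension} if every
non-zero submodule of $M$ meets $L$ non-trivially. We let $G$ act on $L \otimes k[G]$ through
the second factor. The coaction embeds $L$ in this module, which is rationally injective because
$Hom_G(-,L \otimes k[G]) \simeq Hom_k(-,L)$ \cite[I.3]{J}.

The following textbook lemma makes no reference to a filtration.

\begin{lemma}[Eckmann--Schopf]
\label{ES}
A rational $G$-module $L$ with no proper essential extension is rationally injective.
\end{lemma}

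\begin{proof}
By Zorn's lemma, $I = L \otimes k[G]$ has a submodule $K$ maximal subject to $K \cap L = 0$.
Every strictly larger submodule meets $L$, so $L \hookrightarrow I/K$ is essential and hence
onto. Thus $I = L \oplus K$, and $L$ is injective.
\end{proof}

We can now prove Friedlander's criterion.

\begin{thm}[{\cite[4.2]{F18}}]
\label{crit}
For a rational module $L$ over a linear algebraic group $G$ of exponential type, these conditions
are equivalent:
\begin{enumerate}
\item $L$ is rationally injective;
\item $L_{[d]}$ is injective in $\GMod_{[d]}$ for every $d \geq 0$;
\item $L_{[d]}$ is injective in $\GMod_{[d]}$ for infinitely many $d$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Given $N' \subset N$ in $\GMod_{[d]}$, any map $N' \to L_{[d]}$ extends to a map
$N \to L$, whose image lies in $L_{[d]}$ by Proposition \ref{basic}(2). This proves (2), and
(2) implies (3).

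Assume (3), and let $L \subset M$ be an essential extension. For any $d$ as in (3), injectivity
gives $M_{[d]} = L_{[d]} \oplus N$ for some submodule $N$. By Proposition \ref{basic}(1),
$N \cap L = N \cap L_{[d]} = 0$, so $N = 0$ and $M_{[d]} \subset L$. These $M_{[d]}$ exhaust $M$
by Proposition \ref{basic}(3), so $M = L$ and Lemma \ref{ES} applies.
\end{proof}

\begin{ex}
Take $G = \bG_a$ with $\cE_b(t) = bt$. The modules of exponential degree $\leq p^r-1$ are the
comodules for $k[T]_{<p^r}$, a coalgebra which maps isomorphically onto
$k[\bG_{a(r)}] = k[T]/T^{p^r}$. Injective modules over the local self-injective algebra
$k\bG_{a(r)}$ are the same as free modules. Thus $L$ is rationally injective if and only if
$L_{[p^r-1]}$ is free over $k\bG_{a(r)}$ for every $r>0$, as in \cite[2.13]{F18}.
\end{ex}

\section{Sub-coalgebras and further properties of the functor $(-)_{[d]}$}
\label{sec:three}

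For a subspace $X \subset k[G]$, an {\it $X$-comodule} is a rational $G$-module $M$ with
$\Delta_M(M) \subset M \otimes X$ \cite{F23}. The dual algebra $k[G]^*$ acts on any rational
$G$-module by $\phi m = (1 \otimes \phi)\Delta_M(m)$, and the stable subspaces are the submodules.
Therefore
$$M_X \ \equiv \ \{ m \in M: \ \phi\psi m = 0 \ \text{ for all } \phi,\psi \in k[G]^*
\text{ with } \phi(X) = 0 \}$$
is the largest submodule of $M$ which is an $X$-comodule. Parts (1) and (2) of
Proposition \ref{basic} hold for $(-)_X$, since module maps commute with the action of $k[G]^*$.

Case (a) below is the form of the criterion found in \cite{F23} and \cite{F24}, and includes
the unipotent criterion of \cite[2.13]{F18}. Case (b) is available because our proof never
compares two terms of the filtration. This proposition and its proof, like Lemma \ref{ES}, are
valid for any affine group scheme over any field.

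\begin{prop}
\label{general}
Let $\{ Y_i \}$ be either
\begin{enumerate}
\item[(a)] an increasing sequence of subspaces with union $k[G]$, or
\item[(b)] any family of sub-coalgebras with sum $k[G]$.
\end{enumerate}
Then a rational $G$-module $L$ is injective if and only if each $L_{Y_i}$ is injective among
$Y_i$-comodules.
\end{prop}

\begin{proof}
Necessity is proved as in Theorem \ref{crit}. For sufficiency, we need only show that the
essential extension $M = (L \otimes k[G])/K$ in the proof of Lemma \ref{ES} equals $L$.
A complement to $L_{Y_i}$ in $M_{Y_i}$ meets $L$ trivially, so $M_{Y_i} \subset L$ for each $i$.
It remains to see that $M = \sum_i M_{Y_i}$. In case (a), each finite dimensional submodule of
$M$ has all its matrix coefficients in some $Y_i$. In case (b), $L \otimes k[G]$ is the sum of
the $Y_i$-comodules $L \otimes Y_i$, and $M$ is the sum of their images.
\end{proof}

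We return to a group of exponential type and consider the nine assertions of
\cite[Theorem 3.15]{F18}. Items (3), (4), (7), and (8) there are contained in
Proposition \ref{basic}. Item (1) describes $\GMod_{[d]}$ as the category of comodules over a
coalgebra, taken to be the space $X_d$ of Remark \ref{compare}. Contrary to \cite[3.5]{F18},
this space need not be a sub-coalgebra (Example \ref{trace}). The description becomes correct
when $X_d$ is replaced by
$$C_d \ \equiv \ \{ f \in k[G]: \ \deg_t f(h\,\cE_B(t)g) \leq d \ \text{ for all }
B \in \cN_p(\fg), \ g,h \in G \}.$$

\begin{prop}
\label{coalg}
$C_d$ is the largest sub-coalgebra of $k[G]$ contained in $X_d$, and
$M_{[d]} = \Delta_M^{-1}(M \otimes C_d)$ for every rational $G$-module $M$. Consequently,
$\GMod_{[d]}$ is the category of $C_d$-comodules.
\end{prop}

\begin{proof}
A subspace $C \subset k[G]$ is stable under right translations if and only if
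$\Delta(C) \subset C \otimes k[G]$, and under left translations if and only if
$\Delta(C) \subset k[G] \otimes C$. So the sub-coalgebras are the subspaces stable under both,
and $C_d$ is by definition the largest of these inside $X_d$. Now put $x = h\,\cE_B(t)g$ in
(\ref{coeff}). Since applying $h$ does not change the degree of $\cE_B(t)gm$, we have
$m \in M_{[d]}$ if and only if every $f_i$ lies in $C_d$.
\end{proof}

\begin{ex}
\label{trace}
Let $G = GL_2$, with $\cE_B(t) = 1+tB$. The function $f = (\operatorname{tr} - 2)^{d+1}$ vanishes
at every $\cE_B(t)$, so it lies in $X_d$. However,
$$f(\cE_B(t)g) \ = \ (\operatorname{tr}(g) - 2 + t \operatorname{tr}(Bg))^{d+1}$$
has degree $d+1$ for $B = e_{12}$ and $g = e_{12}+e_{21}$. Thus $X_d$ is not stable under
translation, and is not a sub-coalgebra for any $d$.
\end{ex}

The following proposition gives items (5), (6), and (9) of \cite[Theorem 3.15]{F18}, followed by
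an amended form of item (2).

\begin{prop}
\label{rest}
Let $G$ be of exponential type and let $M$ be a rational $G$-module.
\begin{enumerate}
\item $X_d = k[G]$ (equivalently, $C_d = k[G]$) for some $d$ if and only if $\cN_p(\fg) = \{0\}$.
\item If $M$ lies in $\GMod_{[d]}$, then the Frobenius twist $M^{(1)}$ lies in $\GMod_{[pd]}$.
\item If $\cE$ restricts to a structure of exponential type on a closed subgroup $H$, then
$M_{[d]} \subset (M|_H)_{[d]}$.
\item Two structures of exponential type with the same set $\{\cE_B\}$ of 1-parameter subgroups
define the same filtration. This applies to structures which differ by an automorphism of
$\cN_p(\fg)$.
\end{enumerate}
\end{prop}

\begin{proof}
The axioms of \cite[1.6]{F15} include the identity $\cE_{\alpha B}(t) = \cE_B(\alpha t)$ and the
injectivity of $B \mapsto \cE_B|_{\bG_{a(1)}}$. Hence $\cE_B$ is trivial exactly when $B=0$.
If $\cN_p(\fg) = \{0\}$, then $X_0 = k[G]$. Otherwise some $f(\cE_B(t))$ is non-constant, and
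$f^{d+1} \notin X_d$ for every $d$. This proves (1).

A module lies in $\GMod_{[d]}$ if and only if its matrix coefficients lie in $X_d$. The matrix
coefficients of $M^{(1)}$ are $p$-th powers of those of $M$, which proves (2). For (3), the
conditions in Definition \ref{filt} for $H$ are among those for $G$. For (4), that definition
involves only the set $\{\cE_B\}$.
\end{proof}

Item (2) of \cite[Theorem 3.15]{F18} asserts that any two structures of exponential type give the
same filtration. Our last example shows that some hypothesis such as that of
Proposition \ref{rest}(4) is needed. This has no effect on Theorem \ref{crit}, which holds for
each structure.

\begin{ex}
Let $G = \bG_a^2$ with the structure $\cE_{(a,b)}(t) = (at,bt)$, and let $\theta$ be the
automorphism $(x,y) \mapsto (x,y+x^p)$ of $G$. Composition with $\theta$ preserves the axioms of
\cite[1.6]{F15}; equivariance is automatic because $G$ is commutative. So
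$$\cE'_{(a,b)}(t) \ = \ (at,\ bt+a^pt^p)$$
is a second structure of exponential type. Let $(x,y)$ act on $M = k^2$ by
$\left(\begin{smallmatrix} 1 & y \\ 0 & 1 \end{smallmatrix}\right)$. Then $M = M_{[1]}$ for $\cE$,
whereas for $\cE'$ we have $M = M_{[d]}$ only when $d \geq p$.
\end{ex}

\end{document}
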